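# Gaussian Decay of the Renormalization Group Improved Soft Gluon Form Factor in Full Color QCD

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the probability $\Sigma$ that quark–(anti)quark scattering sends no gluon above an energy $K_{\max}$ into a given angular region. Exponentiation of the Yennie–Frautschi–Suura type gives $\Sigma=e^{-\gamma t}$, where $t\propto\int_{K_{\max}}\alpha_s(k)\,dk/k$. We sum all strongly ordered soft gluons, with exact $SU(N)$ color and with Coulomb phases, and prove that $e^{-Ct^2}\le\Sigma\le e^{-ct^2}$ at large $t$ for every $N\ge3$. Earlier derivations of such a law use the planar limit or a mean field approximation. Our upper bound rests on the triality of the quark.

---

A jet veto at the LHC selects hard scatterings with no radiation in part of the detector, and its efficiency has to be computed to all orders. DeLaney, Jadach, Shio, Siopsis and Ward [1] carried Yennie–Frautschi–Suura (YFS) exponentiation [2] over to quark scattering. Their leading term describes independent emission, so it decays exponentially in the renormalization group time $t$. The non-Abelian remainder is left in the residuals [3]. A matrix exponent in color space [4] still gives exponential decay.

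However, gluons outside the vetoed region radiate into it at the same logarithmic order [5]. For $N=\infty$ these non-global logarithms make the decay Gaussian [6,7], in analogy with the Levin–Tuchin law at small $x$ [8]. At finite $N$ the evolution is known [9,10], and it has been studied to six loops [11] and numerically [12]. The small-$x$ law has been extended to finite $N$ in a mean field truncation [13]. We know of no derivation of the large-$t$ behavior for quarks from the full evolution. In this Letter we give one.

Specifically, consider $q+q'\to q+q'+n(G)$ or $q+\bar q'\to q+\bar q'+n(G)$, with massless quarks in four distinct directions. The vetoed region $\Omega$ is a nonempty open set at positive distance from these directions. We use a stereographic coordinate $z\in\mathbb R^2$ with one outgoing quark at the origin, the other hard partons in $|z|>2$, and $\infty\in\Omega$. For partons with charges $T_i$ at $z_i$, set
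$$\rho=\sum_iT_i\,\delta_{z_i},\qquad X_f=\int f\rho,\qquad J=K*\rho,\qquad K(x)=\frac{x}{2\pi x^2}.\tag{1}$$
The eikonal current $J(z)$ adds a gluon at $z$. An observable $A$ assigns a color matrix to each configuration, and $A'$ denotes its value with this extra gluon. In the variable
$$t=4\int_{K_{\max}}^{E}\alpha_s(k)\frac{dk}k,\tag{2}$$
with $E$ the hard scale, the evolution of Refs. [9,10] has the generator
$$\mathcal L_\Omega A=\mathcal LA-\int_\Omega J^\dagger A'J+i[H,A],\qquad \mathcal LA=\int d^2z\,\big(J^\dagger A'J-\tfrac12\{J^\dagger J,A\}\big).\tag{3}$$
Here $H$, a real multiple of $T_1\cdot T_2$ for the incoming pair, is the Coulomb phase. We regulate collinear emission by smoothing $K$ radially over a distance $\delta_0$. The veto probability $\Sigma(t)$ is the mean of $e^{t\mathcal L_\Omega}1$ in the normalized Born color state.

**Our result is the following.** *For each $N\ge3$ and each such geometry there are $c,C,t_0>0$ such that, for every $t\ge t_0$ and all sufficiently small $\delta_0$,*
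$$e^{-Ct^2}\le\Sigma(t)\le e^{-ct^2}.\tag{4}$$

For the upper bound we surround the quark by about $t^2$ thin annuli. We show that color fluctuations in an annulus grow whatever the rest of the event does, and that triality feeds them. We then show that the annuli act independently and that the veto detects large fluctuations. Each annulus thus costs a fixed factor. The lower bound comes last.

We first collect some identities. Write $\langle q\rangle^2=1+q^2$ and $\|\rho\|_s^2=\int\langle q\rangle^{2s}|\hat\rho|^2$, where $|Y|^2=Y^\dagger Y$ includes all index sums. Inequalities between such forms follow from those for ordinary distributions, applied to $\rho(x)\psi$. States $\psi$ are color singlets unless we say otherwise. With $\Gamma(A)=A'J-JA$,
$$\Gamma(AB)=A'\Gamma(B)+\Gamma(A)B,\qquad \mathcal L(AB)=(\mathcal LA)B+A\mathcal LB+\int\Gamma(A^\dagger)^\dagger\Gamma(B).\tag{5}$$
Let $F^c$ be the adjoint generators and put $G_f=fJ-K*(f\rho)$. From $[X_f^a,X_g^b]=if^{abc}X_{fg}^c$ we get
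$$\begin{gathered}\Gamma(X_f^c)=F^cG_f,\qquad\Gamma(|X_f|^2)=F^c\{X_f^c,G_f\}+Nf(z)G_f,\\ \mathcal LX_f=X_{\mathcal Kf},\qquad\mathcal Kf(x)=\frac N2\int d^2z\,|K(z-x)|^2\big(f(z)-f(x)\big).\end{gathered}\tag{6}$$
By color conservation we may subtract from $K(z-x)$ the field $\bar K(z)$ of a smooth radial unit charge. In this subtracted gauge the separate terms converge at large $z$, and
$$\operatorname{div}G_f=\nabla f\cdot J+X_f\operatorname{div}\bar K,\qquad\operatorname{curl}G_f=\nabla f\times J.\tag{7}$$

For a cutoff function $\chi$, put $\varrho=\chi\rho$, $\mathcal J=\chi J$ and $\omega=[\chi,|K|^2*]\rho$. With $k=q-p$, Eqs. (5) and (6) give
$$\begin{aligned}\frac1N\mathcal L\int\phi|\hat\varrho|^2=\int_{q,p}\Big\{&\phi(p)\big|\hat{\mathcal J}(q)-\hat K(k)\hat\varrho(q)\big|^2\\&-\phi(q)1_{|p|>|k|}\big|\hat K(p)+\hat K(k)\big|^2|\hat\varrho(q)|^2\Big\}+\operatorname{Re}\int\phi\,\hat\varrho^\dagger\hat\omega .\end{aligned}\tag{8}$$
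For $\chi=1$ this is the BFKL equation [14]. Finally, for any column $Y[\rho]$ of operators linear in $\rho$,
$$\Big[\sum_j|X_{f_j}|^2,Y\Big]=-2\sum_j(X_{f_j}\cdot F)\,Y[f_j\rho]-N\,Y\Big[\sum_jf_j^2\rho\Big].\tag{9}$$

Let $\mathcal B=\int|q|^{-3}|\hat\rho|^2$. The real and virtual poles in (8) cancel at $k=0$. The bounds $|\hat K|\le C/|k|$ and $|\nabla\hat K|\le C/k^2$ therefore give $\pm\mathcal L\mathcal B\le C\mathcal B$, uniformly in $\delta_0$. Also $i[H,\mathcal B]\le C(1+\mathcal B)$, since $\|[H,\hat\rho(q)]\|\le C\min(1,|q|)$. Thus the mean of $\mathcal B$ at time $t$ is at most $Ce^{Ct}$. The emission rate is at most $C(\delta_0)\mathcal B$, so the multiplicity is finite.

The evolution preserves positivity. Hence a family $\Phi_\tau\ge0$ with $(\mathcal L_\Omega-\partial_\tau)\Phi\le C\Phi$ satisfies $e^{\tau\mathcal L_\Omega}\Phi_0\le e^{C\tau}\Phi_\tau$.

Put $T=t^3$, and call an error *negligible* if it is bounded by $e^{-cT}(1+\|\rho\|^2_{-3/2})$. By Duhamel's formula and the bound on $\mathcal B$, such errors change $\Sigma$ by $O(e^{-cT})$, even when multiplied by $e^{Ct^2}$. We omit them from the formulas. We check below that our resolvents preserve this class.

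The test functions in the upper bound have spectral weight $O(|p|^{-4})$. For them the real and virtual terms converge separately at short distance, and smoothing changes each by $o(1)(1+\|\rho\|^2_{-3/2})$ at fixed $t$. We may therefore compute with $\delta_0=0$. Shrinking $\Omega$ raises $\Sigma$, so we may also take $\Omega$ to be the exterior of a disc.

We now define the annuli. Let $\epsilon=e^{-c_1t}$ and $\Lambda=\epsilon^{-c_2}$, where $c_1,c_2$ are small and $c_2$ makes every factor $\Lambda^C$ below less than $\epsilon^{-1/10}$. The annuli
$$S_\ell=\big\{\big||z|/r_\ell-1\big|<3/t\big\},\qquad r_\ell=e^{-8\ell/t},\qquad1\le\ell\le M=\lfloor t\ln\Lambda/8\rfloor$$
are disjoint, and $ct^2\le M\le t^2$. Fix one, of radius $r$. Let $\chi$ equal $1$ for $||z|/r-1|\le1/t$ and $0$ beyond $2/t$, with the usual smooth step built from $e^{-1/x}$.

Measure lengths in units of $\epsilon$. Since $\chi$ is of Gevrey class, $\hat\chi$ is $O(e^{-T})$ and rapidly decreasing outside any fixed disc. Where the step exceeds $e^{-2T}$, its logarithmic derivatives are bounded by powers of $T$. Hence, for $|y|\le T^3$,
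$$\chi(\cdot+y)-\chi=|y|\,\big[O(\epsilon^{1/2})\chi+O(e^{-T})\big],$$
with both bounds holding in $C^2$. In particular $Z=\nabla\chi\otimes J$ obeys $\|Z\|_{-1}^2\le C\epsilon\|\mathcal J\|_{-1}^2$.

Our measure of the color fluctuations in the annulus is
$$a=\int\phi|\hat\varrho|^2+e^{-T}\|\varrho\|_{-2}^2,\qquad\varphi\equiv q^2\phi=\frac{\min(q^2/q_0^2,1)}{1+q^2}\min\big(1,(|q|/q_1-1)_+^2\big).\tag{10}$$
The second term of $a$ matters only in (17). We choose $q_0$ first, then a large length $L$, then small numbers $q_1$ and $\lambda_*$, and finally take $t$ large. The letter $\eta$ denotes quantities which the choices after $q_0$ make as small as we wish.

Two functions govern $a$. With $x=q^2$, $y=p^2$ and $\theta$ the angle between $p$ and $q$, they are
$$\begin{aligned}4\pi h&=\int_0^1\frac{ds}{1-s}\Big[\varphi(sx)+\frac{\varphi(x/s)}s-2\varphi(x)\Big],\\4\pi v&=\int\frac{d^2p}{\pi k^2}\Big[\cos^2\theta\,\frac{(\varphi(y)-\varphi(x))_+^2}{\varphi(y)}+\sin^2\theta\,\varphi(y)\Big].\end{aligned}\tag{11}$$
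Here $h$ is the $p$ integral in (8) for a longitudinal field of unit strength. We claim that, for small $q_0$ and uniformly in $q_1$,
$$v\le1.22\,h,\qquad h\asymp\langle q\rangle^{-2}\ln(2+q^2).\tag{12}$$

The angular averages of $1/k^2$ and $\sin^2\theta/k^2$ are $1/|x-y|$ and $1/(2\max(x,y))$. For $\varphi=1/(1+x)$ the integrals are then elementary:
$$8\pi(1+x)h=2\ln\frac{(1+x)^2}x\ge4\ln2,\qquad 8\pi(1+x)(v-h)=(x-1)\ln\Big(1+\frac1x\Big)+\frac{2-x}{2(1+x)}.$$
Use $1/(1+x)\le\ln(1+1/x)\le1/x$. The last expression is at most $1/4$ for $x\le1$, and at most $\frac12+\frac{x-2}{2x(1+x)}\le\frac9{16}$ for $x\ge1$. So $v\le1.21h$ in this case.

For $x$ above any fixed $x_*$, the cutoffs in (10) change $h$ and $v$ by $O(q_0^2/x)$. For $x\le1$, the function $\varphi$ is uniformly bounded and Lipschitz in $\ln x$. This gives $4\pi h=I+O(1)$ and $4\pi v\le I+O(1)$, where $I=\int_x^\infty\varphi\,dy/y\ge-\ln\max(x,q_0^2)$. Taking $x_*$ and then $q_0$ small proves (12).

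The mean growth of $a$ is given by
$$\mathcal La=(1+O(\eta))D,\qquad D\equiv N\int h|\hat{\mathcal J}|^2\ge c\|\varrho\|^2_{-2}\ge c'a.\tag{13}$$
To see this, note that $\operatorname{div}\mathcal J-\varrho$ and $\operatorname{curl}\mathcal J$ are components of $Z$, and treat the parts of (8) in turn.

For $|q|\ge q_1$ we have $\hat{\mathcal J}=\hat K\hat\varrho+O(|\hat Z|/|q|)$. The cross term has coefficient $|\int_p\phi(p)(\hat K(q)-\hat K(k))|\le C/(|q|\langle q\rangle)$, so $Z$ contributes $O(\epsilon^{1/2})D$.

For $|q|<q_1$ we have $\phi(q)=0$, $|\hat\varrho|\le q_1|\hat{\mathcal J}|+C|\hat Z|$ and $\int_p\phi/k^2\le C\ln(1/q_1)$. Up to terms in $Z$, the $p$ integral is thus $(1+O(\eta))\phi_0|\hat{\mathcal J}|^2$, where $\phi_0=\int\phi$. In particular $h=(1+O(\eta))\phi_0$ there.

In $\omega$, convolution with $|K|^2$ has a symbol proportional to $\ln|q|$. Since $\phi$ vanishes for $|q|<q_1$ and $\hat\chi$ is concentrated at the origin, we may remove this symbol near $q=0$ with a Gevrey cutoff. The kernel is then $O(|y|^{-2}e^{-c\sqrt{|y|}})$. Our bound on $\chi(\cdot+y)-\chi$ gives $\int\phi|\hat\omega|^2\le C\epsilon D$, which proves (13).

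We turn to $\Gamma(a)$. Put $\hat u=\sqrt\phi$ and $X_x=(u*\varrho)(x)$, so that the first term of $a$ is $\int d^2x|X_x|^2$. The corresponding $G_x(z)$ has Fourier kernel $\hat u(p)[\hat{\mathcal J}(q)-\hat K(k)\hat\varrho(q)]$, with $p$ conjugate to $x-z$. For a unit longitudinal field its components along and across $k$ are, up to phases, $\sqrt{\varphi_p}\cos\theta/|k|$ and $\sqrt{\varphi_p}\sin\theta/|k|$.

A term symmetric in the two charges drops out of the anticommutator in (6). We may therefore replace $\sqrt{\varphi_p}$ in the first component by $(\varphi_p-\min(\varphi_p,\varphi_q))/\sqrt{\varphi_p}$. Calling the result $\tilde G$, we have
$$\Gamma(a)=2\int d^2x\,(X_x\cdot F)\tilde G_x+\Gamma_1,\qquad\iint|\tilde G|^2=\int v|\hat{\mathcal J}|^2+O(\eta)D.\tag{14}$$
The errors are estimated as in (13).

The part of $\iint|\tilde G|^2$ with $|x-z|>L$ is $O(\eta)D$. Indeed, the modified kernel is bounded by $m=C/[\langle p\rangle(\langle p\rangle+\langle q\rangle)]$, and its $p$ gradient by $m(|p|^{-1}+|k|^{-1})$, uniformly in $q_1$. A shift of $p$ by $O(1/L)$ thus changes it by at most $C/(L\langle q\rangle^2)$ in squared $L^2$ norm. Plancherel's theorem gives the claim.

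The reordering term is $\Gamma_1=N[\phi_0G_{\chi^2}+w*(\chi^2\rho)]$, where
$$\hat w(k)=\hat K(k)\int_p\frac{\min(\varphi_p,\varphi_{p+k})\cos\theta}{|p||p+k|}.$$
This is $\phi_0\hat K+O(1)$ at small $k$, which cancels the pole in $G_{\chi^2}$, and it is $O(|k|^{-3})$ at large $k$. Hence $\int|\Gamma_1|^2\le CD$.

Emission outside the annulus hardly affects $a$. For $z\notin S_\ell$ we have $\Gamma(a)=[a,X_\xi]$, where $\xi$ is $K(z-\cdot)-\bar K(z)$ cut off smoothly around the support of $\chi$. It obeys $|\nabla^j\xi|\le\Lambda^C\epsilon^{1+j}\langle\epsilon z\rangle^{-2}$. Subtracting the symmetric term $\xi(x)X_x$ gives the form (14) with
$$\tilde G=-[u*,\xi]\varrho,\qquad\Gamma_1=-NX_{\chi^2\xi_1},\qquad\xi_1=\phi_0\xi-u^2*\xi.$$
Since $\hat u$ is Lipschitz, each term contains a gradient of $\xi$. Also $X_{\chi^2\xi_1}=-\int(2\xi_1\nabla\chi+\chi\nabla\xi_1)\cdot\mathcal J$. Therefore
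$$\int_{z\notin S_\ell}\Big(\int d^2x\,|\tilde G|^2+|\Gamma_1|^2\Big)\le\epsilon D.\tag{15}$$

The quark enters through a thick center vortex, a device from the theory of confinement [15]. For this step we return to the original units. Let $g$ fall smoothly from $1$ to $0$ across a circular wall of radius $r$ and thickness $\epsilon$. Set
$$U=e^{2\pi i\,\Theta\cdot X_g},\qquad\Theta=\operatorname{diag}(1,0,\dots,0)-1/N,\qquad\sigma=\mathbb E\,|1-U|^2.$$
The average is over global color rotations of $\Theta$, and over the center of the wall, taken uniformly in the disc $|z|<r/4t$.

Since $e^{2\pi i\Theta}$ is central, $U$ is the quark's phase $e^{\mp2\pi i/N}$ times an operator on the gluons in the wall. So $\sigma$ acts only within $S_\ell$, yet it equals $4\sin^2(\pi/N)$ in the Born state. We show that
$$\sigma\le CtD,\qquad\int|\Gamma(\sigma)|^2\le\epsilon^{1/2}D,\qquad\pm\mathcal L\sigma\le\epsilon^{1/4}(1+D).\tag{16}$$

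For the first bound, use $\sigma\le C\,\mathbb E|X_g|^2$ and $X_g=-\int g_1\cdot(1-\epsilon^2\nabla^2)^{-1}\mathcal J$, where $g_1=(1-\epsilon^2\nabla^2)\nabla g$. We have $\int|g_1|\le Cr$ and $\mathbb E|g_1(z)|\le Ct/r$, so Cauchy–Schwarz applies.

For the other two, use the subtracted gauge centered on the wall. With $\zeta=e^{2\pi ig\Theta\cdot F}-1$, which is supported in the wall, (3) gives
$$\Gamma(U)=UG_\zeta,\qquad\mathcal LU=\tfrac12\int\Gamma(U^\dagger)^\dagger U'^\dagger\Gamma(U)+iU\,\Theta\cdot X_\beta,$$
$$\beta(x)=\pm\frac N2\int d^2z\,|K(z-x)-\bar K(z)|^2\sin2\pi\big(g(z)-g(x)\big).$$
Both $\zeta$ and $\beta$ are radial. We cut $\beta$ off at radius $4$ when taking its Fourier transform. At distance $d$ from the wall, $\beta$ and its $\epsilon$-scaled derivatives are at most $\Lambda^C\epsilon/(\epsilon+d)$. The decay of the Bessel function then gives
$$|\hat\zeta(p)|^2+|\hat\beta(p)|^2\le\Lambda^C\epsilon^2\langle p\rangle^{-1}\langle\epsilon p\rangle^{-8}.$$
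By (7), $\int|G_\zeta|^2\le C\|\nabla\zeta\otimes\mathcal J\|_{-1}^2$. We bound the average over centers by $\Lambda^C$ times the integral over all translations:
$$\mathbb E\int|G_\zeta|^2\le\Lambda^C\int_q|\hat{\mathcal J}(q)|^2\int_p\frac{p^2|\hat\zeta(p)|^2}{\langle p+q\rangle^2}\le\Lambda^C\epsilon D.$$

It remains to bound the term in $\beta$. Take $\chi_0=1$ for $||z|/r-1|<1/2t$, supported where $\chi=1$. Split $\beta=\beta\chi_1+\beta(1-\chi_0)^2$, with $\chi_1=1-(1-\chi_0)^2$. The same translation average gives $\mathbb E|X_{\beta\chi_1}|^2\le\Lambda^C\epsilon D$.

By the charge algebra, the second piece contributes a constant times $U\int\sin(2\pi g)\,G_{\chi_0}^\dagger(\Theta\cdot F)G_{\chi_0}$. On the wall, $G_{\chi_0}(z)$ commutes with $U$, and (7) gives $|G_{\chi_0}(z)|^2\le\Lambda^CD$. The wall has area $O(\epsilon)$, so (16) follows.

We now combine the two operators, again in units of $\epsilon$. Put
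$$b=\lambda a+\kappa\sigma,\qquad0\le\kappa\le\lambda\le\lambda_*,\qquad R_s=(s+b)^{-1}\quad(s\ge1).$$
We shall prove that a small negative power of $1+b$ decreases in the mean. The model is the fact that small negative powers of the radius are superharmonic above two dimensions. Since charges do not commute, we need two further inequalities. Both hold on all color states, with no negligible errors.

The first is
$$\bar a\equiv\|\chi^2\rho\|_{-2}^2\le Ca+Cq_1^2a^2,\qquad\text{hence}\qquad\lambda^2\bar a\le\eta^2(1+b)^2.\tag{17}$$
Frequencies above $3q_1$ contribute at most $Ca$ to $\bar a$, the second term of (10) absorbing the tail of $\hat\chi$. For $|k|<3q_1$, write $\widehat{\chi^2\rho}(k)$ as an average of commutators $[\hat\varrho(p),\hat\varrho(k-p)]$ over $1<|p|<2$. Charges with the same color index commute, so Cauchy–Schwarz gives $|\widehat{\chi^2\rho}(k)|^2\le C\sum_jX_{f_j}aX_{f_j}$, where $a=\sum_j|X_{f_j}|^2$. Next,
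$$\sum_jX_{f_j}aX_{f_j}=a^2-\tfrac12\sum_j[X_{f_j},[X_{f_j},a]]\le a^2+C(a+\bar a),$$
because $\phi*\phi\le C\langle q\rangle^{-4}$. Thus $\bar a\le Ca+Cq_1^2(a^2+a+\bar a)$, which gives (17) for small $q_1$.

The second is the color inequality
$$(X_f\cdot F)^2\le\frac{2N}{N+2}\Big(|X_f|^2-\frac N2X_{f^2}\cdot F\Big).\tag{18}$$
On two adjoints, $F\otimes F$ is at most $1$, and it equals $-N/2$ on the antisymmetric adjoint. So $1-F\otimes F\ge(1+N/2)\Pi_A$, where $\Pi_A$ projects on that representation. Evaluate this on the tensor $X_f^c\psi^d$. The expectation of $N\Pi_A$ is that of $(X_f\cdot F)^2$ in $\psi$, and the expectation of $F\otimes F$ is that of $\frac N2X_{f^2}\cdot F$. This is (18).

Let $\mathbf X$ be the row $\sqrt\lambda\,(X_x\cdot F)_{|x-z|<L}$, and integrate (18) over this disc. The square of the last term is at most $C_L\bar a$, so (17) gives
$$\mathbf X\mathbf X^\dagger\le\Big(\frac{2N}{N+2}+\eta\Big)(1+b).$$
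From (9), (17) and $[U,Y]=-UY[\zeta\rho]$ we also get $\|[\mathbf X,R_s]\|\le C\eta s^{-1/2}$.

Put $s'=\max(1,\eta s)$ and $m_s=(s'+b)R_s\le(1+b)R_s+\eta$. Then $R_s^{1/2}\mathbf X=m_s^{1/2}R_{s'}^{1/2}\mathbf X$, and $\|[m_s,R_{s'}^{1/2}\mathbf X]\|\le C\sqrt\eta$. By polynomial approximation of the square root, $m_s^{1/2}$ can be moved to the right with a small error, uniformly in $s$.

Let $\mathbf D$ be the column $\sqrt{\lambda Nh}\,\hat{\mathcal J}$. We apply the last step to the part $|x-z|<L$ of (14). The rest of $\Gamma(b)$ is small by (16) and the bounds after (14). Also $R_s'\le(1+\eta)R_s$, because one gluon changes $b$ by at most $C\sqrt\lambda(1+b)$. Since $1.22\cdot8/(N+2)\le1.952$ for $N\ge3$, we obtain
$$\int\|R_s'^{1/2}\Gamma(b)\psi\|^2\le1.952\,\big\|[(1+b)R_s]^{1/2}\mathbf D\psi\big\|^2+\eta\|\mathbf D\psi\|^2.\tag{19}$$
The same bound holds with $R_s$ on the left.

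Moreover, $[b,\mathcal J]=\chi\Gamma(b)-(b'-b)\mathcal J$. The first term is controlled by (19). The second is controlled by $\phi*h\le Ch$ and the boundedness of the derivatives of $\zeta$. This gives $\|R_s[b,\mathbf D]\psi\|\le C\sqrt\lambda\|\mathbf D\psi\|$, so
$$\|\mathbf DR_s\psi-R_s\mathbf D\psi\|\le\eta\|\mathbf DR_s\psi\|.\tag{20}$$

Now let the parameters vary, with $\dot\lambda\le c_3\lambda$ and $\dot\kappa\le c_3\lambda/t$. For small $c_3$, independent of $c_1$ and $c_2$, Eqs. (13) and (16) give $\mathcal Lb-\dot b\ge(1-\eta)\lambda D-\epsilon^{1/4}$. By (5),
$$(\mathcal L-\partial_\tau)R_s=-R_s\Big[\mathcal Lb-\dot b-\int\Gamma(b)^\dagger R_s'\Gamma(b)\Big]R_s.$$
We integrate this against $d\nu=\pi^{-1}\sin(\pi\alpha)(s-1)^{-\alpha}ds$, using
$$\int R_s\,d\nu=(1+b)^{-\alpha},\qquad\int(1+b)R_s^3\,d\nu=\frac{1+\alpha}2\int R_s^2\,d\nu.$$
For $\alpha\le1/100$ we have $0.976(1+\alpha)<1$. Hence (19) and (20) give
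$$\big\langle(\mathcal L-\partial_\tau)(1+b)^{-\alpha}\big\rangle_\psi\le-c\,\mathcal E_\alpha(\psi)+\epsilon^{1/4}\|\psi\|^2,\qquad\mathcal E_\alpha(\psi)=\int\|\mathbf DR_s\psi\|^2d\nu.\tag{21}$$

The annuli can now be multiplied together. Take $\alpha=1/200$ and
$$Q_\ell=\tfrac12\big[1+(1+b_\ell)^{-\alpha}\big],\qquad\Phi=\prod_{\ell=1}^MQ_\ell^2.$$
The $Q_\ell$ lie between $1/2$ and $1$. They commute with one another and with $H$. Set
$$\psi_\ell=\prod_{m\ne\ell}Q_m\psi,\qquad\mathcal E_\ell=(\mathcal E_\alpha+\mathcal E_{2\alpha})(\psi_\ell),\qquad\gamma_\ell(z)=\|\Gamma(Q_\ell)\psi_\ell\|+\|\Gamma(Q_\ell^2)\psi_\ell\|.$$
Since $\Gamma(R_s)=-R_s'\Gamma(b)R_s$ and $\int d\nu/s=1$, Cauchy–Schwarz and (19) give $\int\gamma_\ell^2\le C\mathcal E_\ell$. Likewise (15) and (16) give $\int_{z\notin S_\ell}\gamma_\ell^2\le C\epsilon^{1/2}\mathcal E_\ell$.

At fixed $z$, apply (5) to $\prod Q_\ell$ and then to its square, ordering first the annulus that contains $z$, if there is one. For every other annulus, $\Gamma(Q_\ell)=[Q_\ell,J]$ acts only within $S_\ell$. The diagonal terms are therefore $\langle\mathcal L Q_\ell^2\rangle_{\psi_\ell}$. The cross terms are at most
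$$C\sum_{\ell\ne m}\int\gamma_\ell\gamma_m\le CM\epsilon^{1/4}\sum_\ell\mathcal E_\ell,$$
and (21) absorbs them. The veto term in (3) is negative, so
$$(\mathcal L_\Omega-\partial_\tau)\Phi\le CM\epsilon^{1/4}\Phi.\tag{22}$$
For the column $Y$ of $\|\rho\|^2_{-3/2}$, Eq. (9) and its analog for $U$ give $\|YR_s\psi\|\le2s^{-1}\|Y\psi\|$. Negligible errors thus grow by at most $C4^M$, and stay negligible.

To start this comparison we must show that the veto detects large values of $\sum a_\ell$. We do so through the total dipole moment, with weights of the kind used for kinetic equations [16]. We work in the original units. Let $X_0=X_{f_0}$, where $f_0$ is smooth, compactly supported, and equal to the first coordinate near the allowed disc. Put
$$\mathcal A=\|\rho\|^2_{-2},\qquad\mathcal A_+=\mathcal A+e^{-T}\|\rho\|^2_{-3/2},\qquad P=1+\mu^2|X_0|^2+\mu^3\mathcal A\equiv1+\mathbf B^\dagger\mathbf B.$$
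Let $n=\lceil t^2\rceil$, and let $\mu$ rise from $e^{-T}$ to $t^{-20}$ with $\dot\mu=T\mu$. This takes a time $\tau_0\le1$.

By (7), the divergence and curl of $G_{f_0}$ determine $J$ near the disc. Hence
$$c\mathcal A-C|X_0|^2\le\mathcal L|X_0|^2\le C\mathcal A.$$
Equation (8) contains one extra logarithm at large $q$. So both $\pm\mathcal L\mathcal A$ and the sum of $\int|G_f|^2$ over the test functions of $\mathcal A$ are at most $CT\mathcal A_+$. The far field determines the dipole moment, so $|X_0|^2\le C\int_\Omega|J|^2$.

We need to move high powers of $P$ through charges. Let $Y$ be the column of $\mathcal A$, $\mathcal A_+$ or $\|\rho\|^2_{-3/2}$, or let it be $T_1$, $T_2$ or $\mathbf B$. By (9), $[P,Y]=(\mathbf B^\dagger M_1+M_2)Y$, where $M_1,M_2$ act only on the column indices. Their norms are at most $\delta=C\mu$, or $\delta=C\sqrt\mu$ when $Y=\mathbf B$. This follows from $\langle q\rangle^{-4}*\langle q\rangle^{-j}\le C\langle q\rangle^{-j}$ for $j=3,4$.

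Then $Y_m=P^mYP^{-m}$ obeys
$$Y_m-Y_{m-1}=P^{m-1}(\mathbf B^\dagger M_1+M_2)P^{-m}\,Y_m.$$
The coefficient has norm at most $\delta(1+\|\mathbf B_{-m}P^{-1}\|)$. Induction in the order $m=0,1,-1,2,\dots$ gives, for $|m|\le3n$,
$$\|(Y_m-Y)\psi\|\le Cn\delta\|Y\psi\|,\qquad\|P^m\mathbf BP^{-m-1/2}\|\le2.\tag{23}$$
The second bound extends to real $m$ by interpolation. It implies $\|P^{m-1}(P'-P)P^{-m}\|\le C\mu$, and so $\|P'^mP^{-m}\|\le C$.

With all summation indices positive, (5) gives
$$(\mathcal L-\partial_\tau)P^{-2n-1}=-\sum_{i+l=2n+2}P^{-i}(\mathcal LP-\dot P)P^{-l}+\sum_{i+j+l=2n+3}\int P^{-i}\Gamma(P)^\dagger P'^{-j}\Gamma(P)P^{-l}.$$
We take the expectation in $\psi$ and express it through $\psi_0=P^{-n-1}\psi$. By (23), the first sum contributes at most $\langle-cn\mu^2\mathcal A+CnT\mu^2|X_0|^2\rangle_{\psi_0}$.

The second is at most $Cn^2\max_m\int\|P^{m-1/2}\Gamma(P)P^{-m}\psi_0\|^2$. In $\Gamma(\mathcal A)$ we order $X_f$ to the left, and in $\Gamma(|X_0|^2)$ we order $X_0$ to the right. Then (23) bounds the second sum by
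$$Cn^2\big\langle\mu|X_0|^2+(n^2+T)\mu^3\mathcal A_+\big\rangle_{\psi_0}.$$

The veto subtracts at least $\langle c|X_0|^2-Cn^2\mu^2\mathcal A\rangle_{\psi_0}$. A fraction $Cn^2\mu$ of the veto term cancels all the terms in $|X_0|^2$, and we drop the rest. The gain $cn\mu^2\mathcal A$ dominates the remaining terms. By (23), the Coulomb term is at most $CP^{-2n-1}$. Initially $P^{-2n-1}=1$ up to a negligible error. Hence
$$e^{\tau_0\mathcal L_\Omega}1\le CP^{-2n}\qquad(\mu=t^{-20}).\tag{24}$$

The form $a_{\rm tot}=\sum_\ell a_\ell$ is bounded by $\epsilon^{-3}\mathcal A$. By (23), $\|P^{-m-1}a_{\rm tot}P^m\|\le\epsilon^{-4}$, and so $\|P^{-n}a_{\rm tot}^n\|\le\epsilon^{-4n}$. If $\Pi$ projects on $a_{\rm tot}\le\epsilon^{-5}$, it follows that $P^{-2n}\le2\Pi+2\epsilon^{2n}$.

At $\lambda=\epsilon^5$ and $\kappa=0$ we have $\Phi\ge\Pi/e$ and $\Phi\ge4^{-M}$. Thus (24) gives $e^{\tau_0\mathcal L_\Omega}1\le C\Phi$.

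We continue with (22). First we raise $\lambda$ to $\lambda_*$ at the rate $\dot\lambda=c_3\lambda$. For $c_1\le c_3/15$ this takes a time at most $t/3$. Then we raise $\kappa$ at the rate $c_3\lambda_*/t$ until time $t$, reaching $\kappa\ge c_3\lambda_*/2$. In the Born state every $b_\ell$ now equals $4\kappa\sin^2(\pi/N)$, so $\Phi\le e^{-cM}$. This proves the upper bound in (4).

For the lower bound we keep $\delta_0>0$ and confine the radiation to small discs, following the buffer picture of Refs. [5–7]. Let $x_i$ be the hard directions. Fix well separated discs of radius $r_0$ about them which miss $\Omega$, and let $r=r_*e^{-c_4\tau}$ with $r_*\ll r_0$. We veto every emission farther than $2r$ from all the $x_i$.

Let $d$ be the largest distance of a gluon from its nearest $x_i$. Let $\rho_i$ be the charge density of jet $i$, and $\mathsf T_i$ its total charge. By triality ($N$-ality), $\Delta=\sum_i(\mathsf T_i^2-C_F)$ is nonnegative and has a gap above zero. Define
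$$\Psi=C_1\Delta+\frac1r\Big(d+\sum_i\mathcal B[\rho_i-\mathsf T_i\delta_{x_i}]\Big),$$
with $C_1$ so large that $\Psi\ge2$ wherever $\Delta\ne0$. The operators $\Delta$ and $\Psi$ commute. We compare the survival probability with a multiple of $1-\Psi$. Since $1-\Psi\le0$ for $d\ge r$, only $d<r$ needs attention.

On the vetoed set, project $J$ on the four modes $K(z-x_i)1_{2r<|z-x_i|<r_0}$, and call the remainder $J_\perp$. Gauss's law gives
$$\int|J|^2=\ell_r(4C_F+\Delta)+\int|J_\perp|^2,\qquad\ell_r=\frac1{2\pi}\ln\frac{r_0}{2r}.$$
The multipole expansion bounds the last integral by $C(1+\Psi)$. Let $\mathcal L_{\rm in}$ be the part of $\mathcal L$ with $z$ in the allowed discs. We claim that, uniformly in $r$ and in small $\delta_0$,
$$\mathcal L_{\rm in}\Psi-\tfrac12\int[J_\perp,[J_\perp,\Psi]]+i[H,\Psi]\le C(1+\Psi).\tag{25}$$

To check this, center jet $i$ at the origin and take $r$ as the unit of length, so that $\|\rho_i\|^2_{-3/2}\le C(1+\Psi)$. The quadratic part of $\Psi$ has kernels $1$ and $|x|+|y|-|x-y|$. Write $K_x=K(z-x)$. By (6), emission within the jet turns the second kernel into $N$ times the integral over $|z|<2$ of
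$$-\tfrac12(K_x-K_y)^2\big(|z-x|+|z-y|-|x-y|\big)+\tfrac12\big[K_x^2(|z-x|+|z|-|x|)+(x\to y)\big].$$
The first term is the BFKL kernel already bounded for $\mathcal B$, less its part from $|z|>2$. That part and all the remaining terms have kernels of two kinds. They are smooth multiples of $|x-y|$, or they are in $H^{3/2}$ in one variable and smooth in the other. The bounds are uniform, and both kinds are bounded by $C\sum_i\|\rho_i\|^2_{-3/2}$. The Coulomb term acts only on $\Delta$ and is at most $C(1+\Delta)$.

Lastly, the growth of $d$ from jet $i$ is $\int_{d<|z|<2}(|z|-d)|J|^2$. The field is harmonic for $|z|>d$. The mean value property on dyadic layers bounds this integral by the local norm $C\|J\|^2_{-1/2}\le C(1+\Psi)$. This proves (25).

Now use $\{J_\perp^2,\Psi\}\ge[J_\perp,[J_\perp,\Psi]]$ and $\Delta(\Psi-1)\ge\Delta$. The generator with the enlarged veto, applied to $1-\Psi$, is then at least
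$$-(4C_F\ell_r+C)(1-\Psi)+\ell_r\Delta-2C\Psi.$$
For small $r_*$ and $c_4=2C$, the last two terms are at least $-\partial_\tau\Psi$. In the Born state $\Psi=0$. Comparison therefore gives
$$\Sigma(t)\ge\exp\Big[-\int_0^t(4C_F\ell_r+C)\,d\tau\Big]\ge e^{-C't^2},$$
which completes the proof of (4).

The renormalization group enters only through (2). With the one-loop coupling and $\beta_0=(11N-2n_f)/3$, our result reads
$$-\ln\Sigma\asymp\Big[\frac{8\pi}{\beta_0}\ln\frac{\alpha_s(K_{\max})}{\alpha_s(E)}\Big]^2.\tag{26}$$
At fixed coupling the right side becomes $[4\alpha_s\ln(E/K_{\max})]^2$, so $\Sigma$ falls faster than any power of $K_{\max}$.

In conclusion, we have shown that the leading logarithmic soft gluon form factor for quark scattering is Gaussian in $t$ for three colors. For a veto on part of the sphere, no exponent linear in $t$ gives its asymptotic form, whether it is the scalar exponent of Ref. [1] or a color matrix. The non-Abelian residuals eventually supply most of $\ln\Sigma$. Our statement concerns the evolution (3) at large $t$. We have not determined the coefficient of $t^2$, and our constants give no useful estimate of where this regime begins.
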